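# Short Gorenstein rings with a smooth cubic have rational Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gorenstein local ring with $\mathfrak m^4=0\ne\mathfrak m^3$ determines a cubic form. Henriques and Şega proved that all finite modules have rational Poincaré series with a common denominator if the ring has an exact zero divisor, as the algebra of a generic cubic does. We prove this for every ring whose cubic is smooth, in residue characteristic other than 2 and 3, with no condition on the Hilbert function. In characteristic zero we also allow isolated singularities of total Milnor number less than $2^{n-2}$, where $n$ is the number of variables. The proof shows that the monodromy of the polar map of a smooth cubic is a Weyl group. It also settles the conjecture of Bricalli, Favale and Pirola on Hessians of smooth cubics.

## 1. Introduction

A *cubic* of dimension $n$ is a symmetric trilinear form $\varphi$ with zero radical on an $n$-dimensional vector space $V$. Write
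$$xy=\varphi(x,y,-)\in V^*,\qquad K_x=\{y\in V: xy=0\},\qquad f(x)=\varphi(x,x,x).$$
Its apolar algebra is the graded Gorenstein algebra $A_\varphi=k\oplus V\oplus V^*\oplus k$.

The cubic is *decomposable* if $V=V_1\oplus V_2$ with $V_i\neq0$ and $V_1V_2=0$. An *exact pair* is a pair of nonzero vectors $a,b$ with $K_a=kb$ and $K_b=ka$. For $n\ge3$ this is the same as an exact pair of zero divisors of degree one in $A_\varphi$ [HS, 2.3].

Let $(R,\mathfrak m,k)$ be a Gorenstein local ring with $\mathfrak m^4=0\neq\mathfrak m^3$ and Hilbert series
$$H_R(t)=1+et+nt^2+t^3.$$
Multiplication into $\mathfrak m^3\cong k$ defines a cubic of dimension $n$ on $\mathfrak m/(0:\mathfrak m^2)$. Its extension to the algebraic closure of $k$ is *the cubic of $R$*. We write $P^R_M(t)$ for Poincaré series and $R^{\mathsf g}$ for the associated graded ring. The ring $R$ is *good* if the series $P_M^R$ of all finite modules are rational with a common denominator.

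### Previous results

* Henriques and Şega [HS] assume that $e\ge3$ and that $R$ has an exact zero divisor. They prove that $n=e$, that $R$ is Koszul, that every finite module has a Koszul syzygy, and that $H_R(-t)P^R_M(t)\in\mathbb Z[t]$. By Conca, Rossi and Valla [CRV], this applies to $A_\varphi$ for generic $\varphi$.
* Some hypothesis is needed, by Bøgvad's examples [Bø]. The theorem of Rossi and Şega [RS] on compressed Gorenstein rings excludes socle degree three.
* Gupta and Shekhar [GS] prove that $R$ is good when $n\le4$. They also prove that connected sums of Artinian Gorenstein generalized Golod rings are good.
* Question 6.10 of [CRV] asks whether $A_\varphi$ is Koszul whenever it is quadratic. The answer is yes for $n\le5$ ([CRV] and Caviglia; see [C]) and no for $n\geq8$ [MSS, MS].
* Bricalli, Favale and Pirola [BFP] prove, in characteristic zero and for $n\le6$, that a smooth indecomposable cubic has an irreducible normal Hessian. They conjecture this for all $n$; it is still listed as open in [Br].

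### New results

**Definition.** A cubic of dimension $n$ over an algebraically closed field is *mild* if one of the following holds:

* the characteristic is not 2 or 3, and $\{f=0\}\subset\mathbb P(V)$ is smooth;
* the characteristic is 0, and $\{f=0\}$ has isolated singularities whose Milnor numbers sum to $\mu<2^{n-2}$.

Direct summands of mild cubics are mild (Lemma 2.1).

**Theorem A.** *Let $R$ be a Gorenstein local ring with $\mathfrak m^4=0\ne\mathfrak m^3$ and $e\ge2$. Write its cubic $\varphi$ as a direct sum of indecomposable cubics. Assume that each summand of dimension at least 3 is mild or has an exact pair. This holds, in particular, whenever $\varphi$ is mild.*

*Let $r$ be the number of summands of dimension at least 3, let $n'$ be the sum of their dimensions, and put*
$$d(t)=1-et+(n'-r+1)t^2-rt^3 .$$

1. *One has $d(t)P^R_k(t)=1$, and $(1+t)^e\,d(t)P^R_M(t)\in\mathbb Z[t]$ for every finite module $M$.*
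2. *If $k$ is algebraically closed, there is a surjective Golod homomorphism onto $R$ from a complete intersection of codimension $\max(1,2r)$.*
3. *If $n\ge3$, the following are equivalent:*
   * *(i) $\varphi$ is indecomposable;*
   * *(ii) $R^{\mathsf g}$ is quadratic;*
   * *(iii) $R$ is Koszul and every finite module has a Koszul syzygy.*

   *When they hold, $d(t)=H_R(-t)$ and $H_R(-t)P^R_M(t)\in\mathbb Z[t]$ for every finite $M$.*

The rings of [HS] fall under the case $r=1$, $n'=n=e$, with an exact pair assumed. Theorem A replaces "generic" by explicit conditions on the singularities. It also covers rings with $n<e$ and non-Koszul rings, which for $e\ge3$ have no exact zero divisor. Part (3) answers the question of [CRV] affirmatively for mild cubics in any number of variables.

The main new ingredient is the following existence theorem.

**Theorem B.** *Every mild indecomposable cubic of dimension $n\ge3$ has an exact pair.*

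For every $n\geq5$, the bound $\mu<2^{n-2}$ is sharp in Theorem B and in Theorem A(3); see Section 5. The proof also gives the conjecture of [BFP].

**Theorem C.** *Let $f$ be a smooth cubic form in $n\ge3$ variables over an algebraically closed field of characteristic other than 2 and 3. Its Hessian hypersurface is irreducible and normal if and only if $f$ is indecomposable. In that case the gradient map $V\to V^*$ has monodromy group $W(\mathsf D_{2^{n-1}})$.*

Section 2 shows that the local monodromies of $x\mapsto x^2$ behave like reflections. Section 3 identifies the generic fibre with an orbit of minuscule weights and applies their classification. Section 4 deduces Theorem A.

## 2. The polar map

In Sections 2 and 3, $k$ is algebraically closed and $\varphi$ is mild. Topological results are applied in characteristic zero through the Lefschetz principle.

Let $\gamma:V\to V^*$ be the map $\gamma(x)=x^2$. Then $df_x=3x^2$ and $d\gamma_x(v)=2xv$. The critical locus of $\gamma$ is the Hessian cone $\mathcal H=\{x:K_x\neq0\}$.

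Let $p_1,\dots,p_m$ represent the singular points of $\{f=0\}$; thus $m=0$ in positive characteristic. Over any extension field, the nonzero vectors with square zero are the nonzero multiples of the $p_i$. Put
$$q_i(x)=\varphi(p_i,x,x),\qquad \Omega=\{\eta\in V^*:\eta(p_i)\ne0\text{ for all }i\}.$$

Let $E=k(V^*)$ and let $\xi\in V^*\otimes E$ be the generic point. Set
$$F=\{x\in V\otimes\overline E:x^2=\xi\},\qquad L=E(F),\qquad V_L=V\otimes L .$$

**Lemma 2.1.**

* (a) *The map $\gamma$ is finite and flat over $\Omega$, and separable of degree $\delta=|F|>2^{n-1}$.*
* (b) *The set $F$ spans $V_L$.*
* (c) *The quadrics $q_i$ are squarefree and pairwise coprime.*
* (d) *Every direct summand of $\varphi$ is mild.*

*Proof.* (a) In the smooth case, $\gamma$ is given by $n$ quadrics with no common nonzero root. It is therefore finite of degree $2^n$, which is prime to the characteristic.

In the singular case, suppose $\gamma$ is not proper over $\Omega$. Then there is a Laurent series $x=pt^{-c}+\cdots$, with $c>0$ and $p\ne0$, such that $\eta=x^2$ is a power series and $\eta(0)\in\Omega$. Necessarily $p^2=0$. Since $\eta'=2xx'$, we have
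$$\langle\eta',x\rangle=2\langle\eta,x'\rangle .$$
The coefficient of $t^{-c-1}$ is zero on the left and is $-2c\langle\eta(0),p\rangle\neq0$ on the right, a contradiction. So $\gamma$ is proper over $\Omega$, hence finite there. The formula for the degree of the projective polar map [DP] gives
$$\delta=2(2^{n-1}-\mu)>2^{n-1}.\tag{1}$$
Flatness holds because the map is finite between smooth varieties of the same dimension.

(b) By Bézout's theorem, quadratic equations on a hyperplane have at most $2^{n-1}$ isolated solutions.

(c) Since the radical is zero, the $q_i$ are nonzero and pairwise nonproportional. If two of them have a common factor, then $q_i=yl_i$ and $q_j=yl_j$ with independent linear forms $l_i,l_j$. Then $F$ lies in the hyperplane $\xi(p_j)l_i=\xi(p_i)l_j$, contrary to (b).

If $q_i=y^2$, then in suitable coordinates $f=3wy^2+g(y,z_1,\dots,z_{n-2})$. The equation $x^2=\xi$ allows two values of $y$, both nonzero. For each of them it imposes $n-2$ quadratic equations on $z$ and then determines $w$. So $\delta\le2^{n-1}$, contrary to (a).

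(d) For a direct sum, $\gamma=\gamma_1\times\gamma_2$, so $\delta=\delta_1\delta_2$ with $\delta_i\le2^{n_i}$. Hence $\delta_i>2^{n_i-1}$. A singular point of a summand is a singular point of $\varphi$. Now apply (1) to each singular summand. ∎

Thus $L/E$ is Galois, and $G=\operatorname{Gal}(L/E)$ acts faithfully and transitively on $F$. From now on assume $n\ge3$.

A *branch divisor* is an irreducible component of $\gamma(\mathcal H)\cap\Omega$. By finiteness it has dimension $n-1$. We use the correspondence
$$\Gamma=\{(a,b)\in V\times V:ab=0\},$$
studied by Adler [AR] and in [BFP]. The map $(a,b)\mapsto(a+b,a-b)$ gives an isomorphism
$$\Gamma\cong V\times_{V^*}V.\tag{2}$$
For a subspace $K\subset V$, let $K^2\subset V^*$ be the span of the products of its elements.

**Lemma 2.2.** *Let $\eta$ be a general point of a branch divisor $\Delta$, and write $T_\eta\Delta=b^\perp$ with $b\in V$. Then $f(b)\ne0$ and $\dim K_b^2=\dim K_b$. At every $a\in\mathcal H\cap\gamma^{-1}(\eta)$ one has $K_a=kb$, and $\mathcal H\to\Delta$ is étale at $a$.*

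*Proof.* By finiteness, each such $a$ is a general point of a component $X$ of $\mathcal H\cap\gamma^{-1}(\Omega)$. Let $X^\circ\subset X$ be a dense open subset which meets no other component and on which $\dim K_a$ is constant. The vector bundle
$$Z=\{(a,b):a\in X^\circ,\ b\in K_a\}$$
has dimension $n-1+\dim K_a$. It meets the open part of $\Gamma$ lying over $\Omega$, which has dimension at most $n$ by (2). Hence $\dim K_a=1$ and $\dim Z=n$.

Let $Y$ be the closure of the second projection of $Z$. Take a general $(a,b)\in Z$ and put $s=\dim K_b$. The fibre of $Z$ over $b$ is $K_b\cap X^\circ$, which is open in $K_b$. So $\dim Y=n-s$.

The kernels form a vector bundle on $Y$ near $b$. Thus for $v\in T_bY$ and $u\in K_b$ there is $u'\in V$ with $vu+bu'=0$. Evaluating on $w\in K_b$ gives $\varphi(v,u,w)=0$. Therefore
$$T_bY\subset (K_b^2)^\perp\quad\text{and}\quad \dim K_b^2\le s .$$

Since $\gamma(a+tb)=a^2+t^2b^2$, finiteness gives $b^2\neq0$. So $K_b\oplus kb$ has dimension $s+1$. The map $\gamma$ sends this space into $K_b^2+kb^2$, with finite fibres near $a$. It follows that $\dim K_b^2=s$ and $b^2\notin K_b^2$. Hence $T_bY=(K_b^2)^\perp$, and $df_b=3b^2$ does not vanish on $T_bY$. So $f$ is not identically zero on $Y$, and $f(b)\ne0$ for general $(a,b)$.

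By the adjugate formula, the differential of the Hessian determinant at $a$ is a nonzero multiple of $b^2$. So $\mathcal H$ is smooth at $a$, and its tangent space $(b^2)^\perp$ does not contain $b$. Consequently $d\gamma_a$ maps $T_a\mathcal H$ isomorphically onto $aV=b^\perp$. This image must be $T_\eta\Delta$. In particular, the line $K_a$ depends only on $\eta$. ∎

**Lemma 2.3.** *Each inertia subgroup of $G$ over a branch divisor is generated by an involution $\sigma$ of the following form. There are a vector $\beta\in V_L$ with $\beta^2\ne0$ and a nonempty finite set $N\subset K_\beta\smallsetminus\{0\}$ such that:*

* (a) *$\sigma$ interchanges the points $a+\beta$ and $a-\beta$ of $F$ for each $a\in N$, and fixes the rest of $F$;*
* (b) *$K_a=L\beta$ for $a\in N$;*
* (c) *if $K_\beta$ contains no $p_i$, then $|N|=2^{\dim K_\beta}$.*

*Proof.* Let $\eta$ be the generic point of $\Delta$, let $\kappa=k(\Delta)$, and choose a conormal vector $b\in V\otimes\kappa$. Lemma 2.2 applies to the geometric fibre over $\eta$, and the points of that fibre are defined over the separable closure $\kappa^s$.

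Because $\langle b^2,b\rangle\ne0$, the map $(\eta,\tau)\mapsto\eta+\tau b^2$ is étale at the generic point of $\Delta\times\{0\}$. So the completion of $E$ along $\Delta$ can be identified with $\kappa((\tau))$ in such a way that
$$\xi=\eta+\tau b^2 .$$

The fibre $\gamma^{-1}(\eta)$ has length $\delta$. Each of its points outside $\mathcal H$ is reduced and lifts to a solution of $x^2=\xi$ over $\kappa^s[[\tau]]$. Its points on $\mathcal H$ form the set
$$N=\{a\in K_b:a^2=\eta\}.$$
They are nonzero because $\eta\ne0$.

At $a\in N$ the fibre has a one-dimensional tangent space, spanned by $b$, and it has length exactly two. Indeed, a solution $a+tb+t^2v$ modulo $t^3$ would give $b^2+2av=0$, and evaluating on $b$ would give $f(b)=0$.

Each $a\in N$ yields the two solutions $a\pm\sqrt\tau\,b$ of $x^2=\xi$. We have now found all $\delta$ solutions. Inertia acts by $\sqrt\tau\mapsto-\sqrt\tau$, so (a) and (b) hold with $\beta=\sqrt\tau\,b$.

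For (c), put $s=\dim K_b=\dim K_b^2$. The map $\gamma:K_b\to K_b^2$ is given by $s$ quadrics with no common nonzero root, so it is finite and flat of degree $2^s$. It is étale at each $a\in N$, since $K_a\cap K_b=0$. Hence $|N|=2^s$. ∎

Let $W\subset G$ be the normal subgroup generated by all these involutions.

**Lemma 2.4.** *The group $W$ is transitive on $F$, and $W=G$ if $\varphi$ is smooth. No nonzero element of the additive group $\mathbb ZF\subset V_L$ is fixed by $W$.*

*Proof.* The extension $L^W/E$ is unramified at every divisor of $\Omega$. By purity it defines an étale cover of $\Omega$.

Suppose first that $\varphi$ is smooth. Write $E=E_0(u)$, where $E_0=k(\mathbb P(V^*))$ and $u$ is a coordinate of $\xi$. By homogeneity, $F=\sqrt u\,F_0$ with $F_0$ defined over the separable closure of $E_0$. This shows that $L/E$ is tamely ramified along the hyperplane at infinity. It also shows that $G$ contains an element acting as $-1$ on $F$. A connected étale cover of affine space that is tame at infinity is trivial, so $W=G$. The last assertion follows because $-1\in W$.

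Now suppose $\varphi$ is singular, so the characteristic is zero. No three singular points are collinear, since otherwise $x^2$ would vanish on the whole line. Thus the hyperplanes $p_i^\perp$ have normal crossings in codimension two. A general plane section of $\Omega$ is then the complement of lines in general position, so $\pi_1(\Omega)$ is abelian by Zariski's theorem [Z]. Hence, for some $c$, the field $L^W$ lies in the Kummer extension generated by the $c$-th roots of the $\xi(p_i)$.

Fix $x\in F$, so that $E(x)=k(V)$ and $\xi(p_i)=q_i(x)$. The field $L^W\cap E(x)$ is generated over $E$ by $c$-th roots of monomials $\prod\xi(p_i)^{c_i}$. By Lemma 2.1(c), such a monomial is a $c$-th power in $k(V)$ only if $c$ divides every $c_i$. So $L^W\cap E(x)=E$, which means that $W$ is transitive on $F$.

Finally, the average over $W$ of any element of $\mathbb ZF$ is a multiple of $\sum_{x\in F}x$. This sum is zero because $F=-F$. ∎

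## 3. The root system

For each pair $(\sigma,\beta)$ of Lemma 2.3, allowing both signs of $\beta$, define $\varepsilon:F\to\{0,\pm1\}\subset\mathbb Z$ by
$$\sigma x=x-2\varepsilon(x)\beta .$$
These functions form a $W$-stable finite set $\Psi\subset\mathbb R^F$. Let $U$ be its real span. For $x\in F$, let $\bar x\in U^*$ be evaluation at $x$, and put $\bar F=\{\bar x:x\in F\}$.

**Lemma 3.1.** *The set $\Psi$ is the set of coroots of a reduced crystallographic root system $\Phi\subset U^*$, on which $W$ acts through the full Weyl group. The set $\bar F$ is a single orbit of minuscule weights, and $\bar F=-\bar F$. There is a $W$-equivariant additive map*
$$j:\mathbb Z[\tfrac12]\bar F\to V_L$$
*with $j(\bar x)=x$. It sends the root $\alpha$ attached to $(\sigma,\beta)$ to $2\beta$.*

*Proof.* Clearly $\varepsilon\circ\sigma=-\varepsilon$. Let $(\sigma',\beta',\varepsilon')$ be another such triple. If $\varepsilon(x)=1$, then $2\beta=x-\sigma x$, so
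$$(1-\sigma')(2\beta)=2\bigl(\varepsilon'(x)-\varepsilon'(\sigma x)\bigr)\beta'.$$
The image in $k$ of the integer $c=\varepsilon'(x)-\varepsilon'(\sigma x)$ is therefore independent of $x$. Since $|c|\le2$ and the characteristic is zero or at least 5, the integer $c$ itself is independent of $x$. Hence
$$\varepsilon'\circ\sigma=\varepsilon'-c\,\varepsilon\quad\text{on all of }F .$$
So $\sigma$ acts on $U$ as a reflection along $\varepsilon$, and $\Psi$ is a crystallographic root system. It is reduced because its elements take values in $\{0,\pm1\}$.

The dual system $\Phi$ consists of the vectors $\alpha=\bar x-\overline{\sigma x}$ with $\varepsilon(x)=1$. Each $\bar x$ pairs with every coroot to give $0$ or $\pm1$, so it is a minuscule weight. Transitivity is Lemma 2.4, and $\bar F=-\bar F$ because $\varepsilon(-x)=-\varepsilon(x)$.

If $\sum c_x\bar x=0$ with $c_x\in\mathbb Z$, then every $\sigma$ fixes $\sum c_xx$. This vector is zero by Lemma 2.4. Hence $j$ is well defined. ∎

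**Proposition 3.2.** *Suppose $\varphi$ is indecomposable. Then $\Phi$ has type $\mathsf D_\ell$ with $\ell=\delta/2\ge3$, and $\bar F=\{\pm e_1,\dots,\pm e_\ell\}$ is the vector orbit. Moreover $\dim K_\beta=1$ for every $\beta$.*

*Proof.* By the Nullstellensatz, $\varphi$ remains indecomposable over $L$.

*Step 1: $\Phi$ is irreducible.* Suppose $\Phi=\Phi_1\sqcup\Phi_2$ is a nontrivial orthogonal decomposition. The orbit $\bar F$ is then a product $\bar F_1\times\bar F_2$, with $\bar F_i=-\bar F_i$. In particular $\bar F_i\subset\mathbb Z[\frac12]\bar F$.

For $x_i\in j(\bar F_i)$, both $x_1+x_2$ and $x_1-x_2$ lie in $F$. Their squares are equal, so $x_1x_2=0$. Let $V_i$ be the span of $j(\bar F_i)$. It is nonzero, since it contains $j(\Phi_i)$. We have $V_1V_2=0$, and $V_1+V_2=V_L$ by Lemma 2.1(b). The intersection $V_1\cap V_2$ lies in the radical, so it is zero. This contradicts indecomposability.

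*Step 2: a numerical constraint.* Suppose $p_i\beta=0$ for some $i$ and $\beta$. Then the characteristic is zero, and $p_i$ annihilates every $W$-conjugate of $\beta$. In an irreducible root system the orbit of a root spans the weights over $\mathbb Q$. So $p_i$ annihilates $F$, hence all of $V_L$, which is impossible.

Thus no $K_\beta$ contains a nonzero vector with square zero. By Lemma 2.3, every root $\alpha$ satisfies
$$\nu(\alpha):=\#\{\lambda\in\bar F:\langle\lambda,\alpha^\vee\rangle=1\}=2^{\dim K_\beta}\ge2 .\tag{3}$$

*Step 3: classification.* The minuscule orbits of irreducible root systems are listed in [Bo, Ch. VIII, §7.3]. Those stable under $-1$ are given below. We identify $\mathsf A_1=\mathsf C_1$, $\mathsf B_2=\mathsf C_2$ and $\mathsf A_3=\mathsf D_3$, and we use triality for $\mathsf D_4$.

| Type | Orbit | $\nu(\alpha)$ |
|---|---|---|
| $\mathsf C_\ell$, $\ell\ge1$ | vector | $1$ for long $\alpha$ |
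| $\mathsf A_{2h-1}$, $h\ge3$ | $\omega_h$ | $\binom{2h-2}{h-1}$ |
| $\mathsf E_7$ | 56 weights | $12$ |
| $\mathsf B_\ell$, $\ell\ge3$ | spin | $2^{\ell-1}$ for short $\alpha$ |
| $\mathsf D_\ell$, $\ell\ge6$ even | half-spin | $2^{\ell-3}$ |
| $\mathsf D_\ell$, $\ell\ge3$ | vector | $2$ |

The first three rows contradict (3). In the second row, the binomial coefficient has an odd prime factor by Bertrand's postulate.

In the fourth row, the reflection in a short root moves every weight. By Lemma 2.3(a), $F\subset K_\beta\oplus L\beta$. So $V_L=K_\beta\oplus L\beta$, which is a decomposition of $\varphi$.

In the fifth row, put $v_i=j(e_i/2)$. We may assume that $F$ consists of the vectors $\sum s_iv_i$ with $s_i=\pm1$ and $\prod s_i=1$. On this group of sign vectors,
$$\sum_i v_i^2+2\sum_{i<h}s_is_h\,v_iv_h=\xi .$$
Since $\ell\ge6$, the characters $1$ and $s_is_h$ for $i<h$ are distinct. Linear independence of characters gives $v_iv_h=0$ for $i\ne h$.

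Take $\alpha=e_1+e_2$, so that $\beta=v_1+v_2$. The $v_i$ are nonzero, because they are $W$-conjugate and $\beta\ne0$. The vectors $v_3,\dots,v_\ell$ lie in $K_\beta$, so their squares are nonzero by Step 2. As they annihilate one another, they are linearly independent. Thus $\dim K_\beta\ge\ell-2$, whereas (3) gives $\dim K_\beta=\ell-3$.

Only the last row remains, and there (3) gives $\dim K_\beta=1$. ∎

**Proof of Theorem B.** Take $\beta$ and $a\in N$ as in Lemma 2.3. Then $K_a=L\beta$, and $K_\beta=La$ by Proposition 3.2. So an exact pair exists over $L$. Exact pairs form an open subset of $\Gamma$ defined over $k$. This subset is nonempty, so it has a $k$-point. ∎

**Proof of Theorem C.** The Hessian determinant of a direct sum is the product of those of its summands, so it is reducible.

Suppose $f$ is indecomposable. By Lemma 2.4 and Proposition 3.2, $G=W(\mathsf D_\ell)$ with $\ell=2^{n-1}$, acting on $F=\{\pm e_i\}$. It has three orbits on $F\times F$, given by $y=x$, by $y=-x$, and by $y\ne\pm x$.

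By (2), $\Gamma$ is finite and flat over $V^*$. Its irreducible components therefore have dimension $n$ and correspond to these orbits. They are $V\times0$, $0\times V$, and one further component $Z$, in which the exact pairs form a dense open subset. The cone $\mathcal H$ is the closure of the first projection of $Z$, so it is irreducible.

Suppose $\{a:\dim K_a\ge2\}$ had a component of dimension at least $n-2$. The kernel bundle over a dense open part of it would have dimension at least $n$, so it would be dense in a component of $\Gamma$. But it lies in neither $V\times0$ nor $0\times V$, and it contains no exact pair. So this locus has codimension at least two in $\mathcal H$.

At every other point of $\mathcal H$ we have $K_a=kb$ with $b^2\ne0$, and the Hessian determinant has nonzero differential. The Hessian is thus a hypersurface that is regular in codimension one. It is normal by Serre's criterion. ∎

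## 4. Golod homomorphisms and the proof of Theorem A

In this section the characteristic is arbitrary. The symbol $\preccurlyeq$ denotes coefficientwise inequality. A surjection of local rings $Q\to S$ satisfies
$$P^S_k\preccurlyeq\frac{P^Q_k}{1-t(P^Q_S-1)},\tag{4}$$
and it is called *Golod* if equality holds. The right side increases with $P^Q_S$. The same applies to standard graded algebras.

We use the following published results.

* **(F1)** [LA] If $R$ is Artinian Gorenstein of embedding dimension at least 2 and $S=R/\operatorname{soc}R$, then $1/P^S_k=1/P^R_k-t^2$.
* **(F2)** [DK] For a fibre product, $1/P_k^{S_1\times_kS_2}=1/P_k^{S_1}+1/P_k^{S_2}-1$.
* **(F3)** [Lö, Theorem 2.3] If the maximal ideal of $S$ has cube zero, then $P^S_k=P_k^{S^{\mathsf g}}$.
* **(F4)** Let $Q\to R$ be Golod, with $Q$ a complete intersection of embedding dimension $e$. Then $(1+t)^eP^R_M/P^R_k\in\mathbb Z[t]$ for all finite $M$ (Levin; see [AKM, 5.18]). If moreover $R$ is Artinian and Koszul, then every finite $M$ has a Koszul syzygy and $H_R(-t)P^R_M\in\mathbb Z[t]$ [HI, 5.9 and 1.8].
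* **(F5)** [G, Theorem I] In the situation of (F1), if $S$ is a Golod ring, then $R$ is the image of a hypersurface ring under a Golod homomorphism.

The next lemma adapts arguments of [LA] and [G] to arbitrary codimension. Analogues of Lemmas 4.1 and 4.2 for generalized Golod rings appear in [GS].

**Lemma 4.1.** *Let $R=P/I$ be Artinian Gorenstein, where $(P,\mathfrak n)$ is regular of dimension $e\ge2$ and $I\subset\mathfrak n^2$. Let $f_1,\dots,f_c\in I$, with $c\ge1$, be a regular sequence that is linearly independent modulo $\mathfrak nI$. Put $Q=P/(f_1,\dots,f_c)$ and $S=R/\operatorname{soc}R$. Then $Q\to R$ is Golod if and only if $Q\to S$ is Golod.*

*Proof.* Let $\theta$ generate the socle. Let $\mathcal K=R\langle T_1,\dots,T_e\rangle$ be the Koszul complex on minimal generators $x_1,\dots,x_e$ of $\mathfrak m$. By Tate's resolution, $\operatorname{Tor}^Q(R,k)$ is the homology of the divided power extension
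$$\mathcal D=\mathcal K\langle Y_1,\dots,Y_c\rangle,\qquad\partial Y_i=z_i\in\mathfrak m\mathcal K_1 .$$
The classes of the $z_i$ are linearly independent in $H_1(\mathcal K)\cong I/\mathfrak nI$.

We show, by descending induction on $|J|$, that every element $\theta T_JY^{(u)}$ is a boundary. Here $J\subset\{1,\dots,e\}$ and $u\in\mathbb N^c$.

The algebra $H(\mathcal K)$ has Poincaré duality [AG], and $\mathcal K_e$ contains no nonzero boundaries. So there is a cycle $z\in\mathcal K_{e-1}$ with $z_1z=\theta T_1\cdots T_e$ and $z_iz=0$ for $i>1$. Then
$$\partial\bigl(Y^{(u+(1,0,\dots,0))}z\bigr)=\theta T_1\cdots T_eY^{(u)} .$$
This settles the case $|J|=e$.

If $|J|<e$, choose $i\notin J$. Since $R$ is self-injective, there is $y\in R$ with $x_iy=\theta$ and $x_hy=0$ for $h\ne i$. Then $\partial(yT_iT_JY^{(u)})$ equals $\theta T_JY^{(u)}$ plus a combination of terms $\theta T_{J'}Y^{(u')}$ with $|J'|=|J|+2$. This completes the induction.

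Thus $\operatorname{Tor}^Q(\operatorname{soc}R,k)\to\operatorname{Tor}^Q(R,k)$ is zero, and $P^Q_S=P^Q_R+tP^Q_k$. Passing from $R$ to $S$ therefore subtracts $t^2$ from the reciprocal of the right side of (4). By (F1), it does the same to the reciprocal of the left side. ∎

**Lemma 4.2.** *If $Q_i\to S_i$, for $i=1,2$, are Golod homomorphisms of standard graded $k$-algebras, then so is $Q=Q_1\otimes_kQ_2\to S=S_1\times_kS_2$.*

*Proof.* Put $\pi_i=P_k^{Q_i}$ and $h_i=P^{Q_i}_{S_i}$. Apply $\operatorname{Tor}^Q(-,k)$ to the exact sequence
$$0\to S\to S_1\oplus S_2\to k\to0 .$$
By the Künneth formula, the second and third terms have Poincaré series $h_1\pi_2+h_2\pi_1$ and $\pi_1\pi_2$. The image in $\operatorname{Tor}^Q(k,k)$ contains $1\otimes\operatorname{Tor}^{Q_2}(k,k)$ and $\operatorname{Tor}^{Q_1}(k,k)\otimes1$. Hence $P^Q_S\preccurlyeq h$, where
$$h=h_1\pi_2+h_2\pi_1+t^{-1}\pi_1\pi_2-(1+t^{-1})(\pi_1+\pi_2-1).$$
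A direct calculation, followed by the hypothesis and (F2), gives
$$\frac{1+t-th}{\pi_1\pi_2}=\frac{1+t-th_1}{\pi_1}+\frac{1+t-th_2}{\pi_2}-1=\frac1{P^S_k}.$$
So the right side of (4) is at most $P^S_k$, and equality holds in (4). ∎

**Proof of Theorem A.** There is a flat local extension $R\to R'$ such that $\mathfrak mR'$ is the maximal ideal of $R'$ and the residue field of $R'$ is the algebraic closure of $k$. It preserves Hilbert series, Poincaré series and syzygies. It also preserves and reflects the quadratic and Koszul properties; see [HS, Remark 3.10]. So we may assume that $k$ is algebraically closed.

The pairing $\mathfrak m/(0:\mathfrak m^2)\times\mathfrak m^2/\mathfrak m^3\to\mathfrak m^3$ is perfect, and $\mathfrak m\,(0:\mathfrak m^2)\subset\mathfrak m^3$. Hence
$$R^{\mathsf g}\cong A_\varphi\times_k k[w_1,\dots,w_{e-n}]/(w)^2.\tag{5}$$
Let $A_i$ be the apolar algebras of the indecomposable summands of $\varphi$, and let $n_i$ be the dimensions of these summands. Put $S_i=A_i/\operatorname{soc}A_i$ and $S=R/\mathfrak m^3$. By (5), $S^{\mathsf g}$ is the fibre product of the $S_i$ and of $e-n$ copies of $k[w]/(w^2)$.

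*Summands with $n_i\ge3$.* By hypothesis or by Theorem B, the summand has an exact pair $a,b$. The algebra $A_i/aA_i$ is Gorenstein with Hilbert series $1+(n_i-1)t+t^2$ [HS, §§1–2]. Since $n_i-1\ge2$ and $k$ is algebraically closed, it contains a nonzero linear form $c$ with $c^2=0$. By duality, the multiples of $c$ span its component of degree two. So $c$ is a Conca generator modulo $a$ in the sense of [HS].

By [HS, Proposition 3.9], $A_i$ is Koszul and is the image of a codimension two complete intersection $Q_i$ under a Golod homomorphism. When $a,b,c$ are linear forms, the two equations constructed there are quadrics, so $Q_i$ is graded. Lemma 4.1 shows that $Q_i\to S_i$ is Golod, and (F1) gives
$$1/P_k^{S_i}=1-n_it+(n_i-1)t^2-t^3 .$$

*The other factors.* If $n_i=1$, then $S_i=k[x]/(x^3)$ is a Golod ring. If $n_i=2$, then $A_i$ is a complete intersection, while $S_i$ has codimension two and is not a complete intersection; so $S_i$ is a Golod ring [A, 5.3.4]. In both cases $1/P_k^{S_i}=1-n_it$, using (F1) when $n_i=2$. Similarly, $k[w]/(w^2)$ is Golod with $1/P_k=1-t$. For all these factors, take $Q_i$ to be the polynomial ring.

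*The series of $k$.* By (F2) and (F3),
$$1/P^S_k=1-et+(n'-r)t^2-rt^3 .$$
Now (F1) gives $1/P^R_k=d(t)$.

*The Golod homomorphism.* Write $R=P/I$ with $(P,\mathfrak n)$ regular and $I\subset\mathfrak n^2$. By Lemma 4.2, there is a regular sequence of quadrics $g_1,\dots,g_{2r}$ in $P^{\mathsf g}$ such that $P^{\mathsf g}/(g_1,\dots,g_{2r})\to S^{\mathsf g}$ is Golod. These quadrics vanish in $R^{\mathsf g}$, so they are the initial forms of elements $f_1,\dots,f_{2r}\in I$.

By [VV], the $f_i$ form a regular sequence, and $Q=P/(f_1,\dots,f_{2r})$ satisfies $Q^{\mathsf g}=P^{\mathsf g}/(g_1,\dots,g_{2r})$. We have
$$P^Q_k=P_k^{Q^{\mathsf g}},\qquad P^Q_S\preccurlyeq P_{S^{\mathsf g}}^{Q^{\mathsf g}},\qquad P^S_k=P^{S^{\mathsf g}}_k .$$
The first relation is Tate's formula. The second is the standard bound from the spectral sequence of the adic filtration. The third is (F3). Together they force equality in (4), so $Q\to S$ is Golod.

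If $r\ge1$, the $f_i$ are linearly independent modulo $\mathfrak nI\subset\mathfrak n^3$, and Lemma 4.1 shows that $Q\to R$ is Golod. If $r=0$, then $S$ is a Golod ring and (F5) applies. This proves part (2) of the theorem, and (F4) completes part (1).

*Part (3).* Suppose $\varphi$ is indecomposable. Then $r=1$ and $n'=n$, so $d(t)=H_R(-t)$. By (5), $R^{\mathsf g}$ is a fibre product of Koszul algebras, so it is Koszul. Now (F4) gives (iii) and the final assertion.

Clearly (iii) implies (ii). Finally, if $\varphi=\varphi_1\oplus\varphi_2$, the surjection $A_{\varphi_1}\times_kA_{\varphi_2}\to A_\varphi$ is bijective in degrees at most two, but not in degree three. By (5), $R^{\mathsf g}$ is then not quadratic. So (ii) implies (i). ∎

## 5. Sharpness of the bound on the Milnor number

Let $k$ be algebraically closed of characteristic zero, and let $n\ge5$. Choose a smooth indecomposable cubic form $c(z)$ in $n-2$ variables, and a quadric $q(z)$ outside the span of the partial derivatives of $c$. Put
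$$f=wy^2+y\,q(z)+c(z).$$

The only singular point is the coordinate point $p$ given by $y=z=0$. Its local equation is $(y+q/2)^2+c-q^2/4$, so $\mu=2^{n-2}$.

The cubic is indecomposable. Suppose $V=V_1\oplus V_2$ were a decomposition. Both components of $p$ would have square zero, so we may assume $p\in V_1$. Then $V_2\subset K_p=\{y=0\}$. The form induced on $K_p/kp$ is the indecomposable cubic $c$, which forces $K_p=kp\oplus V_2$. Choose $v\in V_1$ with $y(v)=1$. The derivative $\partial_vf$ vanishes on $V_2$, so $q+\partial_vc=0$. This contradicts the choice of $q$.

On the other hand, every quadratic differential operator that kills $f$ also kills $\partial_wf=y^2$, and hence kills $y^3$. So $A_\varphi$ is not quadratic. By [HS], it has no exact pair.

Thus Theorem B and Theorem A(3) both fail when $\mu=2^{n-2}$. We make no claim that the bound is sharp for the rationality statement in Theorem A(1).
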